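\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Cyclic singular inner functions]{An Elementary Approach to Cyclic Singular Inner Functions in Besov and Sequence Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Dayan and Seco: a singular inner function whose measure has modulus of smoothness $O(t/\sqrt{\log(e/t)})$ is cyclic in the Besov space $D^p_{p-1}$, and in $\ell^p_A$, for every $p>2$. The argument rests on Green's formula and the product rule. It needs no martingales, no Carleson measures and no information on the multipliers of $D^p_{p-1}$.
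\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a finite positive Borel measure on the unit circle $\T$, and consider its Herglotz integral on the unit disc $\D$,
\[
F_\mu(z):=\int_\T\frac{e^{ix}+z}{e^{ix}-z}\,d\mu(x)\qquad z\in\D.
\]
This is a holomorphic function with $\re F_\mu\ge0$. When $\mu$ is carried by a set of length zero, $S_\mu:=e^{-F_\mu}$ is called a \emph{singular inner function}. Suppose that $X$ is a Banach space of holomorphic functions on $\D$ in which the polynomials are dense and multiplication by $z$ is bounded. For $f\in X$ we write $[f]$ for the closure of the polynomial multiples of $f$, so that $g\in[f]$ implies $[g]\subset[f]$. The function $f$ is \emph{cyclic} if $[f]=X$ or, equivalently, if $1\in[f]$.

By Beurling's theorem \cite{Beurling}, a nonconstant inner function is never cyclic in the Hardy space $H^2$. We are concerned with two scales of larger spaces, indexed by $2<p<\infty$. The Besov space $D^p_{p-1}$ and the sequence space $\ell^p_A$ consist of the holomorphic functions $f(z)=\sum_{n\ge0}\hat f(n)z^n$ on $\D$ for which, respectively,
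\[
\|f\|_{D^p_{p-1}}:=|f(0)|+\left(\int_\D|f'(z)|^p(1-|z|)^{p-1}\,dA(z)\right)^{1/p}<\infty
\]
and $\|f\|_{\ell^p_A}^p:=\sum_n|\hat f(n)|^p<\infty$. There is a well-known continuous embedding
\begin{equation}
\label{eqn:embedding}
D^p_{p-1}\subset\ell^p_A,
\end{equation}
whose proof we recall in Section \ref{sec:proof}. Thus cyclicity passes from the first space to the second.

The relevant regularity of $\mu$ is measured by its \emph{modulus of smoothness} $\omega_\mu(t)$, the supremum of $|\mu(I)-\mu(J)|$ over all pairs of adjacent arcs of a common length at most $t$. Anderson, Fern\'andez and Shields \cite{AFS} found a singular inner function that is cyclic in the little Bloch space, by constructing a measure for which both $\omega_\mu$ and the modulus of continuity are small. Dayan and Seco \cite[Th.~1.1]{DS} showed that in $D^p_{p-1}$ the bound on $\omega_\mu$ is enough:

\begin{theo}
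\label{theo:main}
Suppose that the positive singular measure $\mu$ satisfies
\begin{equation}
\label{eqn:smooth}
\omega_\mu(t)\le\frac{Ct}{\sqrt{\log(e/t)}}\qquad 0<t<1
\end{equation}
with some constant $C$. Then, for every $2<p<\infty$, the function $S_\mu$ is cyclic in $D^p_{p-1}$ and in $\ell^p_A$.
\end{theo}

For examples of such measures, see \cite[Th.~II]{Shapiro68}. The proof in \cite{DS} has three parts. The integral means of $1/S_\mu$ are estimated by comparing $\re F_\mu$ with a dyadic martingale and applying a concentration inequality. A small power of $S_\mu$ is then shown to be cyclic, by bounding its quotients by its own dilates and using a criterion of Brown and Shields \cite{BS}. Finally, to return to $S_\mu$ itself, the powers of $S_\mu$ are shown to be multipliers of $D^p_{p-1}$, by means of a theorem on Carleson measures for that space.

The purpose of this note is to give a simpler proof, which runs as follows. We keep from \cite{DS} the idea of estimating the integral means of a small negative power of $S_\mu$, but we get the estimate directly from Green's formula (Section \ref{sec:means}). The other two parts are replaced by a single observation (Section \ref{sec:proof}). For large $N$, the function $S_\mu^{-1/N}$ lies both in $D^p_{p-1}$ and in a certain radially weighted Bergman space, so its Fej\'er means $q_n$ converge to it in both. The weight is chosen so that the product rule gives $q_nS_\mu^{k/N}\to S_\mu^{(k-1)/N}$ in $D^p_{p-1}$ for $1\le k\le N$. These $N$ steps lead from $S_\mu$ to the constant $1$.

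The individual tools are classical, and we prove them in the form we need. Lemma \ref{lemma:derivative} is an estimate of Zygmund type \cite{Zygmund}, which \cite{DS} quotes from \cite[Lemma~4]{AFS}. The identity behind Lemma \ref{lemma:means} is Hardy's, and turning it into a differential inequality is a standard method for Bloch functions and conformal maps, see \cite[Ch.~8]{Pommerenke}. Removing one root of a function at a time goes back to Shapiro's work on weak invertibility \cite{Shapiro64}; see \cite[Sec.~2.2]{BLM} for a recent version in Bergman spaces.

Below, $A\lesssim B$ means that $A\le cB$ with $c$ independent of the variables $z,r,t$ and $n$, and
\[
M_p(r,f):=\left(\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta\right)^{1/p}.
\]

\section{Integral Means and Smooth Measures}
\label{sec:means}

Set
\[
L(r):=\log\frac{e^2}{1-r}\qquad 0\le r<1,
\]
so that $L\ge2$ and $L'(r)=1/(1-r)$. The hypothesis on $\mu$ enters only through the following bound.

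\begin{lemma}
\label{lemma:derivative}
If $\mu$ satisfies \eqref{eqn:smooth}, then there is a $K>0$ such that
\[
|F_\mu'(z)|\le\frac{K}{(1-r)\sqrt{L(r)}}\qquad |z|=r<1.
\]
\end{lemma}

\begin{proof}
By \eqref{eqn:smooth}, $\mu$ has no atoms, so the endpoints of arcs play no role. Let $G(z):=izF_\mu'(z)$, and let $P_r(t):=\re\frac{1+re^{it}}{1-re^{it}}$ be the Poisson kernel. Since $P_r'$ is odd and vanishes at $\pi$, we have $P_r'(\theta-x)=\sgn(x-\theta)\int_{|x-\theta|}^\pi P_r''(t)\,dt$ for $|x-\theta|\le\pi$. By Fubini's theorem,
\[
\begin{split}
\re G(re^{i\theta})&=\partial_\theta\re F_\mu(re^{i\theta})=\int_\T P_r'(\theta-x)\,d\mu(x)\\
&=\int_0^\pi P_r''(t)\big[\mu((\theta,\theta+t))-\mu((\theta-t,\theta))\big]\,dt.
\end{split}
\]
Here $|P_r''(t)|\le4|1-re^{it}|^{-3}\lesssim(1-r+t)^{-3}$. The modulus of the bracket is $\lesssim t$ for all $t$. For $t<\sqrt{1-r}$ it is $\lesssim t/\sqrt{L(r)}$, because then $\log(e/t)\ge L(r)/2$. Hence
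\[
|\re G(re^{i\theta})|\lesssim\frac1{\sqrt{L(r)}}\int_0^\infty\frac{dt}{(1-r+t)^2}+\int_{\sqrt{1-r}}^\infty\frac{dt}{t^2}\lesssim\frac1{(1-r)\sqrt{L(r)}}.
\]
The gradient estimate for the harmonic function $\re G$, on the disc of center $z$ and radius $(1-r)/2$, now gives $|G'(z)|\lesssim(1-r)^{-2}L(r)^{-1/2}$ for $|z|=r$. As $G(0)=0$, we conclude that
\[
r|F_\mu'(z)|=|G(z)|\lesssim\int_0^r\frac{dx}{(1-x)^2\sqrt{L(x)}}\le\frac{2r}{(1-r)\sqrt{L(r)}}.
\]
The last inequality holds because both sides vanish at $0$, and the derivative of the right side is $2-r/L(r)\ge1$ times that of the left.
\end{proof}

Next we pass from a bound on $F'$ to a bound on the means of $e^F$. Given a continuous function $\psi\colon[0,1)\to(0,\infty)$, put
\[
V_\psi(r):=\int_0^r(1-x)\psi(x)^2\,dx.
\]

\begin{lemma}
\label{lemma:means}
Let $F$ be holomorphic on $\D$, with $|F'(z)|\le\psi(|z|)$. Then, for all $a>0$ and $0\le r<1$,
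\[
I(r):=\frac1{2\pi}\int_0^{2\pi}e^{a\re F(re^{i\theta})}\,d\theta\le e^{a\re F(0)}\,e^{a^2V_\psi(r)}.
\]
\end{lemma}

\begin{proof}
Since $\Delta e^{a\re F}=a^2|F'|^2e^{a\re F}$, Green's formula gives
\[
rI'(r)=\frac{a^2}{2\pi}\int_0^r\int_0^{2\pi}|F'(xe^{i\theta})|^2e^{a\re F(xe^{i\theta})}\,d\theta\,x\,dx.
\]
In particular $I$ is nondecreasing, so the right side is at most $a^2rI(r)\int_0^r\psi(x)^2\,dx$. Dividing by $rI(r)$ and integrating, we obtain
\[
\log\frac{I(r)}{I(0)}\le a^2\int_0^r(r-x)\psi(x)^2\,dx\le a^2V_\psi(r).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{theo:main}}
\label{sec:proof}

The remaining argument is the same for every majorant $\psi$, so we state it in that generality.

\begin{theo}
\label{theo:general}
Let $2<p<\infty$, and let $F$ be holomorphic on $\D$, with $\re F\ge0$ and $|F'(z)|\le\psi(|z|)$. If
\begin{equation}
\label{eqn:integrability}
\int_0^1(1-r)^{p-1}\psi(r)^p\,e^{\varepsilon V_\psi(r)}\,dr<\infty
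\end{equation}
for some $\varepsilon>0$, then $S:=e^{-F}$ is cyclic in $D^p_{p-1}$.
\end{theo}

\begin{rem}
\label{rem:applies}
Under \eqref{eqn:smooth}, these hypotheses hold for $F=F_\mu$. By Lemma \ref{lemma:derivative} we may take $\psi(r)=K(1-r)^{-1}L(r)^{-1/2}$, and then $V_\psi(r)=K^2\log(L(r)/2)$. The substitution $y=L(r)$ turns the integral in \eqref{eqn:integrability} into a constant multiple of
\[
\int_2^\infty y^{\varepsilon K^2-p/2}\,dy,
\]
which converges whenever $0<\varepsilon K^2<p/2-1$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{theo:general}]
Write $S^t:=e^{-tF}$ and $w(r):=(1-r)^{p-1}\psi(r)^p$. For $f$ holomorphic on $\D$, define
\[
\|f\|_*:=\|f\|_{D^p_{p-1}}+\left(\int_\D|f(z)|^pw(|z|)\,dA(z)\right)^{1/p}.
\]
If $0\le t\le1$, then $|S^t|\le1$ and $|(S^tf)'|=|S^t|\,|f'-tF'f|\le|f'|+\psi(|z|)|f|$. By Minkowski's inequality,
\begin{equation}
\label{eqn:product}
\|S^tf\|_{D^p_{p-1}}\le\|f\|_*\qquad 0\le t\le1.
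\end{equation}
Since $w$ is integrable by \eqref{eqn:integrability}, the choice $f=1$ shows that these powers of $S$ belong to $D^p_{p-1}$.

Fix a positive integer $N$ with $(p/N)^2\le\varepsilon$, and let $g:=S^{-1/N}=e^{F/N}$. Lemma \ref{lemma:means} with $a=p/N$ gives $M_p(r,g)^p\lesssim e^{\varepsilon V_\psi(r)}$, so $\int_\D|g|^pw(|z|)\,dA<\infty$ by \eqref{eqn:integrability}. Moreover $g'=F'g/N$, whence $|g'|^p(1-|z|)^{p-1}\le|g|^pw(|z|)$. Therefore $\|g\|_*<\infty$.

Let $q_n$ be the Fej\'er means of the Taylor series of $g$. These polynomials converge to $g$ locally uniformly. They are also averages of rotations of $g$, so that
\[
M_p(r,q_n)\le M_p(r,g),\qquad M_p(r,q_n')\le M_p(r,g').
\]
Both weights in $\|\cdot\|_*$ are radial, so dominated convergence in the variable $r$ yields $\|q_n-g\|_*\to0$. By \eqref{eqn:product}, for $k=1,\dots,N$,
\[
\big\|q_nS^{k/N}-S^{(k-1)/N}\big\|_{D^p_{p-1}}=\big\|S^{k/N}(q_n-g)\big\|_{D^p_{p-1}}\le\|q_n-g\|_*\longrightarrow0.
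\]
Thus $S^{(k-1)/N}\in[S^{k/N}]$ for each such $k$, and
\[
1\in[S^{1/N}]\subset[S^{2/N}]\subset\dots\subset[S].\qedhere
\]
\end{proof}

Theorem \ref{theo:general} and Remark \ref{rem:applies} show that $S_\mu$ is cyclic in $D^p_{p-1}$. It remains to justify \eqref{eqn:embedding}. As $p>2$, H\"older's inequality and Parseval's identity give
\[
M_p(r,f')^p\ge M_2(r,f')^p=\Big(\sum_{n\ge1}n^2|\hat f(n)|^2r^{2(n-1)}\Big)^{p/2}\ge\sum_{n\ge1}n^p|\hat f(n)|^pr^{p(n-1)}.
\]
Integrating against $(1-r)^{p-1}r\,dr$ and using $\int_0^1r^{p(n-1)+1}(1-r)^{p-1}\,dr\gtrsim n^{-p}$, we get $\|f\|_{\ell^p_A}\le c_p\|f\|_{D^p_{p-1}}$. Hence $S_\mu$ is cyclic in $\ell^p_A$ as well, and Theorem \ref{theo:main} is proved.

\begin{rem}
Theorem \ref{theo:general} also sharpens \cite[Th.~4.1]{DS}. Let $\varphi$ be positive, continuous and nondecreasing on $(0,1]$, and assume that for some $c>0$ and $0<\beta<1$ one has $\varphi(s)/s^\beta\ge c\,\varphi(t)/t^\beta$ whenever $s<t$. If $\omega_\mu(t)\lesssim t\varphi(t)$, then \cite[Lemma~4]{AFS} gives $|F_\mu'(z)|\le K\varphi(1-|z|)/(1-|z|)$ for some $K>0$. With this majorant, Theorem \ref{theo:general} shows that $S_\mu$ is cyclic in $D^p_{p-1}$ as soon as
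\[
\int_0^1\frac{\varphi(t)^p}{t}\exp\left(\varepsilon\int_t^1\frac{\varphi(s)^2}{s}\,ds\right)dt<\infty
\]
for some $\varepsilon>0$. This condition follows from the hypothesis of \cite[Th.~4.1]{DS}, where the conclusion is the cyclicity of $S_\mu^\alpha$ for some $\alpha>0$.
\end{rem}

\end{document}
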